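\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A short proof of the Nualart--Tudor inequality for a pair of multiple integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Nualart and Tudor for the covariance determinant of two multiple stochastic integrals of the same order. The proof uses integration by parts and the Pl\"ucker relation, and it shows that the estimate holds with the same constant when all the Malliavin matrices of order two or more are removed. We also recover the fact that such a pair has a density exactly when its components are not proportional.
\end{abstract}

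\noindent{\bf AMS Classification Numbers:} 60H07, 60H05, 60G15.

\section{Introduction}

For a random vector with components in a finite sum of Wiener chaoses, the existence of a density is decided by a single number. If $\Lambda$ is the Malliavin matrix of the vector, a theorem of Nourdin, Nualart and Poly \cite{NNP} says that a density exists if and only if $E\det\Lambda>0$. These authors asked whether, within a fixed chaos, $E\det\Lambda$ controls the determinant of the covariance matrix $C$. This fails for three or more components, so we consider a pair $(F,G)$ of multiple integrals of the same order $n$. For $n=1$ we simply have $\Lambda=C$.

The bound $E\det\Lambda\ge4\det C$ for $n=2$ is in \cite{NNP}, and Tudor \cite{T} characterized the existence of a density for $n=3,4$. For general $n\ge2$, Nualart and Tudor introduced the iterated Malliavin matrices $\Lambda^{(s)}$, which are the Gram matrices of the $s$th derivatives of $F$ and $G$. Their main result \cite[Theorem 2]{NT} is
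\begin{equation}\label{NT}
\sum_{s=2}^{\lfloor (n-1)/2\rfloor}\frac{n(n-2s)}{s!^2}\,E\det\Lambda^{(s)}+(n-1)^2E\det\Lambda\ \ge\ n^2\det C .
\end{equation}
They deduced that $(F,G)$ has a density unless $F$ and $G$ are proportional \cite[Theorem 3]{NT}. Their proof expands $E\det\Lambda^{(s)}$ by the product formula and compares norms of contractions of the kernels.

Kosov recently extended this dichotomy to other product measures \cite{K1}, and then answered the question of \cite{NNP} for all $n$ by proving $E\det\Lambda\ge2^{-71n}(n!)^{-2}\det C$ in \cite{K2}. The latter proof restricts polynomials to random complex planes and uses a minimum modulus estimate. It is not limited to Gaussian measures, but its constant is too small to give (\ref{NT}).

Our goal is to prove, by a short direct argument, that for every $n\ge2$
\begin{equation}\label{main}
(n-1)^2E\det\Lambda\ \ge\ n^2\det C .
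\end{equation}
The sum in (\ref{NT}) is nonnegative, so (\ref{main}) contains (\ref{NT}). It also gives $E\det\Lambda\ge\det C$, with a constant that does not depend on the order. The idea is to follow the numbers
\[
E\Vert F\,D^{(k)}G-G\,D^{(k)}F\Vert^2,\qquad k=1,\dots,n .
\]
The first two add up to $2E\det\Lambda$, the last one is $2\,n!\det C$, and one integration by parts bounds the growth from each to the next. Neither contractions nor the product formula are needed.

Two ingredients come from earlier work. In the proof of \cite[Proposition 4]{NT}, the relations $FDG=GDF$ and $FD^{(2)}G=GD^{(2)}F$ are derived from $\det\Lambda=0$, and our Proposition \ref{p1} with $k=1$ is a quantitative form of that step. (For homogeneous polynomials, the first relation is obtained from Euler's identity in the proof of \cite[Lemma 2.1]{K1}.) The use of the spectrum of the Ornstein--Uhlenbeck operator in place of the product formula comes from the work on the fourth moment theorem by Ledoux \cite{L} and by Azmoodeh, Campese and Poly \cite{ACP}.

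Section 2 collects standard facts on Wiener chaos. Section 3 gives an identity for $E\det\Lambda^{(k)}$, and Section 4 contains the proof of (\ref{main}). The existence of the density is treated in Section 5.

\section{Preliminaries}

The material of this section is standard; see \cite{N} or \cite{NP}. Let $W$ be an isonormal Gaussian process on a real separable Hilbert space $H$ with orthonormal basis $(e_i)$. We write $\mathcal H_p$ for the $p$th Wiener chaos and $J_p$ for the orthogonal projection onto it, with $J_p=0$ for $p<0$. The elements of $\mathcal H_p$ are the multiple integrals $I_p(f)$ with $f\in H^{\odot p}$. If $D^{(k)}$ is the $k$th Malliavin derivative, then
\[
EI_p(f)^2=p!\Vert f\Vert^2,\qquad D^{(p)}I_p(f)=p!f .
\]

Set $D_iX=\langle DX,e_i\rangle$. For a word $\alpha=i_1\cdots i_k$ of length $|\alpha|=k$, set $D_\alpha=D_{i_1}\cdots D_{i_k}$. The empty word $\emptyset$ gives the identity, and $\alpha\beta$ denotes the concatenation of two words. The operator $D_\alpha$ does not depend on the order of the letters. It maps $\mathcal H_p$ into $\mathcal H_{p-k}$, or to zero if $k>p$. Moreover,
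\[
\langle D^{(k)}X,D^{(k)}Y\rangle=\sum_{|\alpha|=k}D_\alpha X\,D_\alpha Y .
\]

By a \emph{polynomial} we mean a polynomial in finitely many of the variables $x_i=W(e_i)$. On polynomials $D_i=\partial/\partial x_i$, and the Ornstein--Uhlenbeck operator $L=\sum_i(D_i^2-x_iD_i)$ satisfies
\[
L(XY)=XLY+YLX+2\langle DX,DY\rangle,\qquad E[XLY]=-E\langle DX,DY\rangle .
\]
In particular $L$ is symmetric. It acts on $\mathcal H_p$ as multiplication by $-p$.

Let $X,Y,Z$ be polynomials with $X\in\mathcal H_p$ and $Y\in\mathcal H_q$. Applying the first formula to $D_\alpha X$ and $D_\alpha Y$ and summing over $|\alpha|=k$, we get
\begin{equation}\label{step}
\langle D^{(k+1)}X,D^{(k+1)}Y\rangle=\Big(\frac{L+p+q}{2}-k\Big)\langle D^{(k)}X,D^{(k)}Y\rangle,\qquad k\ge0 .
\end{equation}
Applying the second formula to $XZ$ and $Y$, we get
\begin{equation}\label{ibp}
E\big[X\langle DY,DZ\rangle\big]=E\big[Z\big(qXY-\langle DX,DY\rangle\big)\big].
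\end{equation}
The polynomial $XY$ has degree at most $p+q$ and the parity of $p+q$, so $XY=\sum_{r\ge0}J_{p+q-2r}(XY)$. On $\mathcal H_{p+q-2r}$ the operator in (\ref{step}) is multiplication by $r-k$. Hence, by induction on $k$,
\begin{equation}\label{spec}
\langle D^{(k)}X,D^{(k)}Y\rangle=\sum_{r\ge0}(r)_k\,J_{p+q-2r}(XY),
\end{equation}
where $(r)_k=r(r-1)\cdots(r-k+1)$ and $(r)_0=1$.

\section{An identity for the determinant of the iterated Malliavin matrix}

From now on $F=I_n(f)$ and $G=I_n(g)$ with $f,g\in H^{\odot n}$, and $C$ is the covariance matrix of $(F,G)$. For $k\ge0$ let
\[
\Lambda^{(k)}=\begin{pmatrix}\Vert D^{(k)}F\Vert^2&\langle D^{(k)}F,D^{(k)}G\rangle\\ \langle D^{(k)}F,D^{(k)}G\rangle&\Vert D^{(k)}G\Vert^2\end{pmatrix},
\]
where $D^{(0)}$ is the identity. Thus $E\Lambda^{(0)}=C$, $\Lambda^{(1)}=\Lambda$ and $\Lambda^{(n)}=n!\,C$. We introduce the minors and their mean squares
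\[
[\alpha,\beta]=D_\alpha F\,D_\beta G-D_\alpha G\,D_\beta F,\qquad
S_{j,k}=E\sum_{|\alpha|=j,\ |\beta|=k}[\alpha,\beta]^2 .
\]
Expanding the squares gives $S_{j,k}=E\,B(\Lambda^{(j)},\Lambda^{(k)})$, where
\[
B(M,N)=M_{11}N_{22}+M_{22}N_{11}-2M_{12}N_{12}.
\]
Since $B(M,M)=2\det M$ for symmetric $M$, we have
\begin{equation}\label{ends}
S_{k,k}=2E\det\Lambda^{(k)},\qquad S_{0,n}=B(C,n!\,C)=2\,n!\det C .
\end{equation}
The first equality is Lagrange's identity, which is also the starting point of \cite{NT}.

Project $f$ and $g$ onto the tensors spanned by $e_1,\dots,e_d$. The corresponding multiple integrals are polynomials in $\mathcal H_n$. As $d\to\infty$, they and their derivatives converge in $L^4$ to $F$, $G$ and their derivatives, because all the Sobolev norms are equivalent on a fixed chaos. Hence $S_{j,k}$ and $C$ converge as well. \emph{In this section and the next we may and do assume that $F$ and $G$ are polynomials}, so that all sums are finite. Propositions \ref{p1} and \ref{p2} and Theorem \ref{t1} then hold in general by passing to the limit.

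\begin{prop}\label{p1}
For every $k\ge1$,
\[
S_{k,k}=S_{k-1,k}+S_{k-1,k+1}.
\]
\end{prop}

\begin{proof}
Let $A=\frac12L+n-k$ act on matrices entry by entry. By (\ref{step}), $A\Lambda^{(k)}=\Lambda^{(k+1)}$ and $A\Lambda^{(k-1)}=\Lambda^{(k)}-\Lambda^{(k-1)}$. Since $A$ is symmetric and $B$ is bilinear,
\[
S_{k-1,k+1}=E\,B(\Lambda^{(k-1)},A\Lambda^{(k)})=E\,B(A\Lambda^{(k-1)},\Lambda^{(k)})=S_{k,k}-S_{k-1,k},
\]
as claimed.
\end{proof}

\section{The Malliavin matrix and the covariance of two multiple integrals}

In this section $n\ge2$. By (\ref{ends}) and Proposition \ref{p1}, our task is to bound $S_{0,n}$ in terms of $S_{0,1}+S_{0,2}$. The passage from $S_{0,k}$ to $S_{0,k+1}$ produces cross terms of the form
\[
T_{k,l}=E\sum_{|\alpha|=k,\ |\beta|=l}[\emptyset,\beta]\,[\alpha,\alpha\beta],
\]
which we estimate first.

\begin{lemma}\label{l1}
For $1\le k,l\le n$ we have $\ 0\le T_{k,l}\le(n-1)_k\,S_{0,l}$.
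\end{lemma}

\begin{proof}
Fix $\beta$ with $|\beta|=l$. Apply (\ref{spec}) to the pairs $(F,D_\beta G)$ and $(G,D_\beta F)$ and subtract:
\[
\sum_{|\alpha|=k}[\alpha,\alpha\beta]=\sum_{r=0}^{n-1}(r)_k\,J_{2n-l-2r}[\emptyset,\beta].
\]
The terms with $r\ge n$ are absent because $2n-l-2r<0$ for them. Therefore
\[
T_{k,l}=\sum_{|\beta|=l}\ \sum_{r=0}^{n-1}(r)_k\,E\big(J_{2n-l-2r}[\emptyset,\beta]\big)^2 .
\]
Both bounds follow, since $0\le(r)_k\le(n-1)_k$ and the chaoses are orthogonal.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{p2}
We have $S_{0,2}\le(n-1)S_{0,1}$ and, for $2\le k\le n-1$,
\begin{equation}\label{rec}
S_{0,k+1}\le(n-k)S_{0,k}+(n-1)_k\,S_{0,1}.
\end{equation}
\end{prop}

\begin{proof}
Let $1\le k\le n-1$ and $|\alpha|=k$. Apply (\ref{ibp}) with $Z=[\emptyset,\alpha]$ to the pairs $(X,Y)=(F,D_\alpha G)$ and $(X,Y)=(G,D_\alpha F)$, and subtract:
\[
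E\sum_i[\emptyset,i\alpha]\,D_i[\emptyset,\alpha]=(n-k)\,E\big([\emptyset,\alpha]^2\big)-E\sum_i[\emptyset,\alpha]\,[i,i\alpha].
\]
By the Leibniz rule, $D_i[\emptyset,\alpha]=[\emptyset,i\alpha]+[i,\alpha]$. Summing over $\alpha$ thus gives
\begin{equation}\label{mid}
S_{0,k+1}+E\sum_{i,\ |\alpha|=k}[\emptyset,i\alpha]\,[i,\alpha]=(n-k)S_{0,k}-T_{1,k}.
\end{equation}
Any four vectors $a,b,c,d\in\mathbb R^2$ satisfy the Pl\"ucker relation
\[
\det(a,d)\det(b,c)=\det(a,c)\det(b,d)-\det(a,b)\det(c,d).
\]
For the vectors $(D_\gamma F,D_\gamma G)$ with $\gamma=\emptyset,\,i,\,\alpha,\,i\alpha$, it reads
\[
[\emptyset,i\alpha]\,[i,\alpha]=[\emptyset,\alpha]\,[i,i\alpha]-[\emptyset,i]\,[\alpha,\alpha i].
\]
So the expectation in (\ref{mid}) equals $T_{1,k}-T_{k,1}$, and
\[
S_{0,k+1}=(n-k)S_{0,k}-2T_{1,k}+T_{k,1}.
\]
Now use Lemma \ref{l1}. For $k=1$ the last two terms add up to $-T_{1,1}\le0$. For $k\ge2$ their sum is at most $(n-1)_kS_{0,1}$.
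\end{proof}

\begin{theorem}\label{t1}
Let $n\ge2$ and $f,g\in H^{\odot n}$. The Malliavin matrix $\Lambda$ and the covariance matrix $C$ of $(I_n(f),I_n(g))$ satisfy
\[
(n-1)^2E\det\Lambda\ \ge\ n^2\det C .
\]
In particular, inequality (\ref{NT}) holds.
\end{theorem}

\begin{proof}
Dividing (\ref{rec}) by $(n-1)_k=(n-1)_{k-1}(n-k)$ gives
\[
\frac{S_{0,k+1}}{(n-1)_k}\le\frac{S_{0,k}}{(n-1)_{k-1}}+S_{0,1},\qquad 2\le k\le n-1 .
\]
We add these $n-2$ inequalities and use (\ref{ends}):
\begin{equation}\label{tel}
2n\det C=\frac{S_{0,n}}{(n-1)!}\le\frac{S_{0,2}}{n-1}+(n-2)S_{0,1}.
\end{equation}
(For $n=2$ this is an equality.) By Proposition \ref{p1}, $S_{0,1}+S_{0,2}=S_{1,1}$. Hence $S_{0,1}\le S_{1,1}$, and the bound $S_{0,2}\le(n-1)S_{0,1}$ gives $S_{0,2}/(n-1)\le S_{1,1}/n$. Consequently
\[
2n\det C\le\Big(\frac1n+n-2\Big)S_{1,1}=\frac{(n-1)^2}{n}\cdot2E\det\Lambda .
\]
This is (\ref{main}). Inequality (\ref{NT}) follows because Gram determinants are nonnegative.
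\end{proof}

\begin{remark}\rm
For $n=2$, equality holds in (\ref{main}) when $F=x_1^2-1$ and $G=x_2^2-1$. For $n\ge3$ the right side of (\ref{tel}) is at most $(n-2)S_{1,1}$, which gives the slightly better bound
\[
E\det\Lambda\ge\frac{n}{n-2}\det C .
\]
The constants $\frac94$ and $\frac{16}9$ of \cite{NT} for $n=3$ and $n=4$ become $3$ and $2$. We do not claim that these are optimal.
\end{remark}

\section{The density of a pair of multiple integrals}

Here $n\ge1$, and $F,G$ are arbitrary elements of $\mathcal H_n$. As in \cite{NT}, we pass from Malliavin matrices to densities by the following criterion \cite[Theorem 3.1]{NNP}: \emph{for $d,q\ge1$, a $d$-dimensional random vector with components in $\mathcal H_1\oplus\dots\oplus\mathcal H_q$ has no density if and only if the determinant of its Malliavin matrix has expectation zero.} The case $d=1$ shows that a nonzero $X\in\mathcal H_p$ with $p\ge1$ is almost surely different from zero, because $E\Vert DX\Vert^2=pEX^2>0$.

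Together with this criterion, Theorem \ref{t1} shows at once that $(F,G)$ has a density when $\det C>0$. In fact Proposition \ref{p1} alone is enough for this conclusion, and it also covers the statements on iterated matrices in \cite[Section 5]{NT}.

\begin{prop}\label{p3}
If $E\det\Lambda^{(k)}=0$ for some $k\in\{1,\dots,n\}$, then $\det C=0$.
\end{prop}

\begin{proof}
Since $\Lambda^{(n)}=n!\,C$, it suffices to show that $S_{k,k}=0$ implies $S_{k+1,k+1}=0$ for $1\le k<n$. We may assume $F\ne0$. Then $D^{(n)}F\ne0$, so there is a word $\gamma$ of length $k-1$ for which $D_\gamma F$ is a nonzero element of $\mathcal H_{n-k+1}$. Thus $D_\gamma F\neq0$ almost surely.

If $S_{k,k}=0$, Proposition \ref{p1} gives $S_{k-1,k+1}=0$. Almost surely, then, every vector $(D_\beta F,D_\beta G)$ with $|\beta|=k+1$ is a multiple of the nonzero vector $(D_\gamma F,D_\gamma G)$. Any two such vectors have determinant zero, so $S_{k+1,k+1}=0$.
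\end{proof}

\begin{theorem}
Let $n\ge1$, $f,g\in H^{\odot n}$ and $(F,G)=(I_n(f),I_n(g))$. The following are equivalent:
\begin{itemize}
\item[(a)] $(F,G)$ has no density on $\mathbb R^2$;
\item[(b)] $E\det\Lambda^{(k)}=0$ for some $k\in\{1,\dots,n\}$;
\item[(c)] $E\det\Lambda^{(k)}=0$ for all $k\in\{1,\dots,n\}$;
\item[(d)] $\det C=0$, that is, $F$ and $G$ are proportional.
\end{itemize}
\end{theorem}

\begin{proof}
The criterion above says that (a) is equivalent to $E\det\Lambda^{(1)}=0$. So (c) implies (a), and (a) implies (b). By Proposition \ref{p3}, (b) implies (d). Under (d) all the minors $[\alpha,\beta]$ vanish, which gives (c).
\end{proof}

\end{document}
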